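# One family of provably stable periodic orbits of the non-hierarchical triple system on two fifteenths of the mass triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound triple without a permanent inner binary usually breaks up, so stable periodic motions of this kind are of special interest. Li, Li and Liao [1] computed 13315 linearly stable examples with unequal masses and suggested that infinitely many exist. Existing stability proofs known to us need either one overwhelmingly heavy body or computer-assisted continuation from equal masses. Here we prove, without numerical computation, that infinitely many linearly stable non-hierarchical periodic orbits exist whenever the heaviest body has at least three times the mass of each companion and the companions differ by a factor of at most two. These triples fill 2/15 of the mass triangle, more than ten times the share represented by the stable orbits of ref. [1]. For almost all of them the orbits are collision-free and are also stable to perturbations out of the plane. The orbits belong to the interplay family issuing from Schubart's collinear orbit, whose stability for three distinct masses has so far rested on numerical evidence.

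---

Periodic orbits are among the few parts of the three-body problem that can be analysed in detail. Lagrange's triangle is stable only when one body carries nearly all the mass: about 96% in the circular case, and slightly less for some eccentricities [2]. The figure-eight is linearly stable [3,4], but only for mass differences of order $10^{-5}$ [5]. Li, Li and Liao [1] numerically found a far wider strip of stable orbits near equal masses, and over a million equal-mass orbits have since been catalogued [6]. Recently Chen, Chen, Liang and Yuille [7] certified 154 stable spatial orbits by computer and continued 48 of them to unequal masses. One persists up to masses $(1,1,1.93)$, and another under independent changes of two masses by about 8%.

A different source of stable motion is Schubart's orbit [8], in which a middle body collides alternately with two outer ones. Hénon continued it numerically to non-zero angular momentum [9] and found it stable on nearly half of the mass triangle [10]; see also ref. [11]. Shibayama proved its existence for all masses [12]; see also ref. [13]. We know of no proof of its stability for three distinct masses.

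In this letter we give such a proof on an explicit region. The equations of motion are

$$\ddot{\mathbf r}_i=\sum_{j\ne i}\frac{m_j(\mathbf r_j-\mathbf r_i)}{|\mathbf r_j-\mathbf r_i|^3},\qquad i=1,2,3,$$

with binary collisions regularized. We fix the centre of mass, the energy $H<0$ and the angular momentum $L$, and we factor out rotations. A planar orbit that is periodic up to rotation then has a four-dimensional return map. The orbit is *linearly stable* if the powers of the derivative of this map are bounded. It is *non-hierarchical* if no pair of bodies is always the closest pair.

**Theorem.** *Suppose that*

$$m_2\ge3\max(m_1,m_3),\qquad \tfrac12\le m_1/m_3\le2. \tag{1}$$

1. *The Schubart orbit with body 2 in the middle is linearly stable in the plane. Its four multipliers have the same Krein sign.*
2. *For all small $L$ it continues to a linearly stable orbit, periodic up to rotation, whose closest pair alternates between $\{1,2\}$ and $\{2,3\}$. Infinitely many pairwise non-similar members of this family are periodic in an inertial frame.*
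3. *Outside a closed set of masses of measure zero, all members with small $L\ne0$ are collision-free, and their out-of-plane variations are bounded.*

Put $(m_1,m_2,m_3)=(m,1,n)$. Normalized area on the mass triangle is $2(1+m+n)^{-3}\,dm\,dn$. Since any body can be the heavy one, condition (1) covers the fraction

$$6\int_0^{1/3}\left[(1+\tfrac32n)^{-2}-(1+2n)^{-2}\right]dn=\frac2{15}.$$

The heavy body may carry as little as 60% of the total mass. For comparison, the 13315 grid cells of ref. [1], with all relabellings, cover at most about 1% of the triangle.

The proof uses reversibility to reduce stability to the cyclic order of four lines in each of two planes. Explicit barriers for two Riccati equations determine this order. Sturm comparison and Krein's stability argument [14] are classical. The new ingredients are the barriers and the bounds on the unknown orbit that make them effective.

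The theorem establishes the infinitude suggested in ref. [1], but for a different family, and it does not cover the nearly equal masses studied there. It proves part of Hénon's numerical diagram, and the constants in (1) are not optimal. It gives no explicit range for $L$ and, unlike ref. [7], makes no claim of nonlinear stability.

## Methods

### The collinear orbit.

Let $a=1+m$, $b=1+n$, $M=1+m+n$ and $N=\max(m,n)$. By (1), $N/2\le m,n\le N\le1/3$. On the line put

$$x=r_2-r_1,\quad y=r_3-r_2,\quad z=x+y,\quad p=-\dot r_1,\quad q=-\dot r_3 .$$

Then

$$\dot x=U:=ap+nq,\qquad -\dot y=V:=mp+bq,$$
$$-\dot p=F:=x^{-2}+nz^{-2},\qquad \dot q=G:=y^{-2}+mz^{-2}.$$

By ref. [12], for all positive masses and any $T>0$ there is a solution without triple collision such that $x,y>0$ on $(0,T)$, $x(0)=q(0)=0$ and $y(T)=p(T)=0$. Reflecting it in time gives the Schubart orbit, of period $2T$. Clearly $p,q>0$ on $(0,T)$.

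This solution is unique. If $\delta$ is the difference of two of them, convexity of the force function gives $\frac d{dt}\langle\delta,\dot\delta\rangle\ge|\dot\delta|^2$ in the mass metric. The product $\langle\delta,\dot\delta\rangle$ vanishes at both ends, so $\delta=0$.

We write

$$w=x/y,\qquad \chi=q/p,\qquad a_1=y+mz,\qquad a_3=x+nz,$$
$$\Omega=a_1p+a_3q=yU+xV,\qquad h=q\Omega,\qquad k=p\Omega .$$

Then $\dot w=\Omega/y^2$ and $\dot\Omega=W:=Ga_3-Fa_1$. The *mirror* of a statement is obtained by $t\to T-t$ and exchange of bodies 1 and 3. This exchanges $m\leftrightarrow n$, $x\leftrightarrow y$, $p\leftrightarrow q$ and $h\leftrightarrow k$. All inequalities below are homogeneous, so after differentiating we may choose units with $y=1$ or $z=1$.

### Bounds on the orbit.

Define

$$\kappa=2-\tfrac32w+\tfrac12w^3,\quad \ell=\tfrac{5+4w}{16}\quad(w\le1);\qquad \kappa=1,\quad\ell=\tfrac9{16}\quad(w\ge1).$$

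**Lemma 1.** *On $(0,T)$,*

$$k\le\bar k:=\frac{\kappa+Nx/z}{w}<\frac2w,\qquad \chi\ge\ell w^2, \tag{2}$$

*and the mirror inequalities hold.*

*Proof.* Take $y=1$. We have $dk/dw=-F+pW/\Omega$, $k(T)=0$ and $p/\Omega\le1/a_1$. With $W_-=\max(-W,0)$, it follows that

$$k\le\frac1w+\frac nz+\int_w^\infty\frac{W_-}{a_1}\,dw .$$

Two expressions for $W$ are

$$W=(w-w^{-2})a_1+(n-mw)(z-z^{-2})=w-w^{-2}+n(z-z^{-2})-m\Big(\frac z{w^2}-\frac w{z^2}\Big).$$

The second shows that $W\ge\frac74(n-m)+w-w^{-2}$ for $w\ge1$. Hence, if $n\ge m$, then $W_-/a_1\le(w^{-2}-w)_+$, and integration gives $k\le\bar k$.

If $d=m-n>0$, then $d\le n$ and $d\le1/6$. We must show that the additional part of the integral is at most $d/z$.

- For $w\le1$ the additional integrand is at most $\frac74d(2w-1)_+$.
- For $1\le w\le3/2$ we have $W\ge2(w-1)-\frac74d$, and $W>0$ beyond. This range contributes at most $49d^2/64<d/7$.

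The claim follows from $(1+w)[\frac17+\frac74w(1-w)]<1$ on $[\frac12,1]$.

Next, $k\,d\chi/dw=G+\chi F$, and $\chi/w^2\to a/3>5/16$ as $t\to0$. It therefore suffices that $\chi_0=\ell w^2$ satisfy $\bar k\,d\chi_0/dw\le G+\chi_0F$. For $w\ge1$ this follows from $\frac98(1+N)<\frac{25}{16}$. For $w\le1$ we use $m+n\chi_0\ge N(\frac12+\chi_0)$, and it suffices that

$$1-5w+18w^2-5w^3-6w^4\ \ge\ N(8w+1-9z^{-2}).$$

The right side is at most $9w/4$. The left side is at least $1-5w+14w^2$ for $w\le\frac12$, and at least $1+2w$ for $\frac12\le w\le1$. Both exceed $9w/4$. ∎

Since $pU\le k/y<2/x$, the quantity $A=2xF-pU$ is positive. So is its mirror $B=2yG-qV$. They satisfy $mA+nB=-2H$.

### Variational equations and the stability criterion.

At $L=0$ the reduced variational equation splits into a longitudinal and a transverse plane. The two planes are orthogonal for the symplectic form $\omega$.

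**Longitudinal plane.** Write a collinear variation of $(x,y,p,q)$ with $\delta H=0$ as

$$\tau\,(U,-V,-F,G)+\lambda\,(x,y,-\tfrac p2,-\tfrac q2)+(0,0,\alpha,\beta).$$

Then $H\lambda=mU\alpha+nV\beta$. The position equations give $\Omega(\dot\tau+\frac32\lambda)=a_1\alpha+a_3\beta$ and $\Omega\dot\lambda=M(q\alpha-p\beta)$. The velocity equations become

$$\begin{aligned}\Omega\dot\alpha&=F(a_1\alpha+a_3\beta)+\tfrac M2p(q\alpha-p\beta),\\ \Omega\dot\beta&=-G(a_1\alpha+a_3\beta)+\tfrac M2q(q\alpha-p\beta).\end{aligned} \tag{3}$$

Here $\omega=(mn\Omega/|H|)\,d\alpha\wedge d\beta$. The slope $\zeta=-\alpha/\beta$ obeys

$$\Omega\dot\zeta=-(F-G\zeta)(a_3-a_1\zeta)+\tfrac M2(p+\zeta q)^2. \tag{4}$$

**Transverse plane.** Let $\phi_x,\phi_y$ be the variations of the directions of $\mathbf r_2-\mathbf r_1$ and $\mathbf r_3-\mathbf r_2$, and let $\psi=\phi_y-\phi_x$. Let $f,g$ be the variations of $(\mathbf r_i-\mathbf r_2)\times\dot{\mathbf r}_i$ for $i=1,3$. With $P=pq+xy/z^3$, linearization gives

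$$\begin{gathered}x^2\dot\phi_x=af+nxq\psi-nxg/y,\qquad y^2\dot\phi_y=bg+myp\psi-myf/x,\\ \dot f=-n(P\psi-qf/x-pg/y),\qquad mf+ng=\delta L .\end{gathered} \tag{5}$$

For $\delta L=0$ put $f=-nJ$ and $g=mJ$. Then $\omega=mn\,d\psi\wedge dJ$, and $\rho=\psi/J$ obeys

$$\dot\rho=K-2\gamma\rho-P\rho^2, \tag{6}$$

where

$$\gamma=\frac{nq}x-\frac{mp}y,\qquad K=\frac{C_1}{x^2}+\frac{C_3}{y^2},\qquad C_1=\frac{na_1}y,\qquad C_3=\frac{ma_3}x .$$

**The four lines.** Time reversal about the two collisions induces anti-symplectic involutions $S_0,S_T$ on each plane of solutions. The period map is $\Pi=S_0S_T$. Let $E_0,O_0$ be the even and odd eigenlines of $S_0$, and $E_T,O_T$ those of $S_T$.

Let $s$ be the Levi-Civita time at either collision. All variables are meromorphic in $s$. At $t=0$ we have $t\asymp s^3$, $x\asymp s^2$, $p\asymp s^{-1}$ and $q\asymp s^3$, with $x,y$ even and $p,q$ odd. Parity and the singular terms of (3) and (5) give the following behaviour.

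| | $O_0$ | $E_0$ | $E_T$ | $O_T$ |
|---|---|---|---|---|
| $\zeta$ | $n/a+O(s^2)$ | $1/\zeta=O(s^4)$ | $O(s^4)$ | $b/m+O(s^2)$ |
| limit of $\arctan\zeta$ | $\arctan(n/a)$ | $\pi/2$ | $0$ | $\arctan(b/m)$ |
| $\rho$ | $-nap+O(s)$ | $1/\rho=O(s^3)$ | $1/\rho=O(s^3)$ | $mbq+O(s)$ |
| limit of $\arctan\rho$ | $-\pi/2$ | $\pi/2$ | $-\pi/2$ | $\pi/2$ |

We identify each line with its continuous angle, normalized by these limits. Angles of distinct lines never cross, so they can be compared. We shall prove

$$O_T-\pi<O_0<E_T<E_0<O_T\qquad\text{(longitudinal)}, \tag{7}$$

$$E_T<O_0<O_T<E_0<E_T+\pi\qquad\text{(transverse)}. \tag{8}$$

**Proof of part 1 from (7) and (8).** Increasing $\zeta$ is the positive orientation for $\omega$, and increasing $\rho$ is the negative one. So in both planes the positive cyclic order is $O_0,E_T,E_0,O_T$.

In a basis with $S_T=\mathrm{diag}(1,-1)$, the slopes $\sigma,\sigma'$ of $E_0,O_0$ have opposite signs. Hence $|\mathrm{tr}\,\Pi|=2|\sigma+\sigma'|/|\sigma-\sigma'|<2$, and the quadratic form $\omega(v,\Pi v)$ is definite on each plane. Write a non-zero $v\in E_0$ as $v_e+v_o$ in $E_T\oplus O_T$. Then $\omega(v,\Pi v)=2\omega(v_e,v_o)>0$. The form is thus positive definite on the whole four-dimensional space, and $\Pi$ preserves it. This proves part 1.

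**Comparison principle.** Suppose a supersolution of (4) or (6), strict somewhere, matches the table entry of a line $X$ at $0$ and that of a line $Y$ at $T$, limiting angles included. Then $X<Y$. A subsolution gives $X>Y$.

Indeed, the difference between the barrier and a solution satisfies a linear equation with forcing of one sign. Its homogeneous solution has order $s$ at a longitudinal odd line, order $s^{-1}$ at a longitudinal even line, and order $1$ at a transverse line. We use the reciprocal variable where the table does. In each case the tabulated error is of smaller order, so the singular endpoint contributes no boundary term.

### Longitudinal barriers.

**First barrier.** Since $\dot F=-2(U/x^3+n(p-q)/z^3)<0$ and, by the mirror, $\dot G>0$, the function $F/G$ decreases. It is therefore a strict subsolution of (4), and $E_T<E_0$.

**Second barrier.** In the variables $\mu=a\alpha+n\beta$ and $\nu=m\alpha+b\beta$, system (3) reads

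$$\begin{aligned}\Omega\dot\mu&=(\tfrac12UV-y\ddot x)\mu-(x\ddot x+\tfrac12U^2)\nu,\\ \Omega\dot\nu&=(y\ddot y+\tfrac12V^2)\mu+(x\ddot y-\tfrac12UV)\nu .\end{aligned}$$

Put $\Theta=Gp+Fq$ and $\Gamma=4\Omega/z^3-\Theta$. Differentiation gives $\dot A=n\Gamma$ and $\dot B=-m\Gamma$. Take the trial value $\mu/\nu=qA/(pB)$. Its derivative, minus that of the solution through the same point, equals $(\Omega p^2B^2)^{-1}$ times

$$(mA+nB)\big[(xpB+yqA)\Theta+\Omega pq\,\Gamma\big]=4|H|\Big[\Theta(xy\Theta-\Omega pq)+\frac{2\Omega^2pq}{z^3}\Big].$$

This is positive, because (2) gives

$$\frac{xy\Theta}{\Omega pq}=xy\Big(\frac Gh+\frac Fk\Big)\ge\frac wh+\frac1{wk}>1 .$$

The trial value is positive. It is $O(s^4)$ at $0$, and its reciprocal is $O(s^4)$ at $T$. Since $\zeta=(n\nu-b\mu)/(a\nu-m\mu)$ decreases with $\mu/\nu$, we obtain $O_T-\pi<O_0$.

**Third barrier.** We show that $\bar\zeta=n/(a+c\chi)$, with $c=3/2$, is a strict supersolution. This gives $O_0<E_T$, and its mirror gives $E_0<O_T$.

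Take $z=1$. The defect of $\bar\zeta$ in (4), multiplied by $(a+c\chi)^2$, is

$$\begin{aligned}\mathcal N={}&F\big[Mx(a+2c\chi)+c(c-n)a_3\chi^2\big]-nG\big[Mx+ca_1+2ca_3\chi\big]\\&-\frac{Mk}2\,\frac{(a+(c+n)\chi)^2}{a_1+a_3\chi}.\end{aligned}$$

Put $Q=a\bar k/(2a_1)$ and $\mathcal A=xF-Q$. By (2) and $ay\le a_1$, we have $\mathcal A>0$.

*The range $x\ge1/2$.* The Cauchy–Schwarz inequality bounds the last fraction in $\mathcal N$ by $a^2/a_1+(c+n)^2\chi/a_3$. Hence

$$\mathcal N\ge\chi\Big\{ca_3\big[(c-n)F\chi-2nG\big]+M\Big[3xF-\frac{(c+n)^2\bar k}{2a_3}\Big]\Big\}-nG(Mx+ca_1).$$

By (2) and $m,n\le\frac13$, the first square bracket is at least

$$\frac{21x^2-1}{96y^2}-\frac29\ge-\frac{13}{288}.$$

The second is at least $27/(16x)$, since $(c+n)^2\le\frac92a_3$ and $x\bar k\le\frac7{12}$. Also $a_3\le M/x$, $G\le13/(12y^2)$ and $na_1\le Mx/3$. Therefore

$$\mathcal N\ge\frac{Mx}{y^2}\Big[\frac9{16}\Big(\frac{27}{16}-\frac{13}{192}\Big)-\frac{65}{72}\Big]>0 .$$

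*The range $x\le1/2$.* Put $r=a_1/M$ and $\delta=c-x/r$. Then $aa_3=M(x+nr)$ and

$$a+(c+n)\chi=(a/a_1)(a_1+a_3\chi)+\delta\chi .$$

Squaring this, and using $a_1+a_3\chi\ge a_1$ in the term containing $\delta^2$, gives $\mathcal N/M\ge N_0+N_1\chi+N_2\chi^2$, where

$$N_0=a\mathcal A-nG(x+cr),\qquad N_1=\frac3a\big[a\mathcal A-nG(x+nr)\big]+Q\Big(\frac xr-n\Big),$$
$$N_2=\frac1a\big[c(c-n)(x+nr)F-Q\delta^2\big].$$

Since $a^2/a_1\le a+w$ and $m\ge N/2$,

$$\begin{aligned}a\mathcal A&\ge a\Big(\frac74-\frac{w^2}4-\frac{Ny}2+nx\Big)-\frac{\kappa+Nx}2\\&\ge\frac{3+3w-w^2-w^3}4+nx+\frac{5m}{12}.\end{aligned}$$

Moreover $nr\le(y+\frac13)/5$. This gives $n(x+cr)\le\frac5{12}$ and $n(x+nr)\le\frac4{45}(1+3x)\le\frac29$.

The term $5m/12$ absorbs the part $m$ of $G=y^{-2}+m$. What remains of $N_0$ is smallest at $n=\frac13$, where $nx\ge w/6$. The bracket in $N_1$ is at least

$$\tfrac14(3+3w-w^2-w^3)-\tfrac4{45}(1+w)(1+4w)\ge\tfrac19 .$$

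Since $r\le1$ and $Q\le xF$, we obtain

$$N_0\ge\frac13+\frac w{12}-\frac{2w^2}3-\frac{w^3}4,\qquad N_1\ge\frac14-xF(n-x)_+ .$$

Let $d=(c-n)r-x$. Then $d\ge\frac78y-x$, and $2Md\ge\frac12-n-n^2>0$ because $m\ge n/2$. Hence $0<\delta\le c-x$ and

$$N_2\ge\frac Fa\big[cnd+x^2(3-x)\big]\ge\frac{15}8 .$$

If $x\le\frac13$, then $N_0>\frac16$. For $x\ge n$ the other two coefficients are positive. For $x<n$, completing the square gives

$$N_1\chi+N_2\chi^2\ge-\frac{ax^2F(n-x)^2}{6nd}\ge-\frac16\cdot\frac43\cdot\frac{28}{27}\cdot\frac8{21}>-\frac1{10}.$$

If $\frac13\le x\le\frac12$, then $N_1\ge\frac14$ and $\chi\ge\frac9{16}w^3$. Thus

$$\frac{\mathcal N}M\ge\frac13+\frac{1215}{2048}w^6-\Big(\frac23+\frac5{192}\Big)w^2>0,$$

because the arithmetic–geometric mean inequality gives $\frac16+\frac16+\frac{1215}{2048}w^6\ge\frac34w^2$. This completes the proof of (7).

### Transverse barriers.

**First barrier.** The reciprocal $\lambda=1/\rho$ obeys $\dot\lambda=P+2\gamma\lambda-K\lambda^2$. Since $P>0$, comparison with $\lambda=0$ gives $E_0<E_T+\pi$.

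**Second barrier.** Take $\bar\lambda=yq/(2m)$. With $z=1$, its defect multiplied by $2m$ is

$$\frac1y+my(1-2x)-\frac h{2x}-\frac{pq\,[m(2x-1)-y]}{2x}-\frac{nyq^2}{2x}\Big(1-\frac{ay}{mx}\Big).$$

The last two terms are non-negative unless $y<1/5$. In that case (2) gives $pq\le k/a_3<\frac25$ and $yq^2\le2x/a_3$, so their sum exceeds $-\frac1{15}-\frac5{17}>-\frac25$.

For $x\le\frac12$, the mirror of (2) gives $h/(2x)\le1/(2y)+\frac16<1/y$. For $x\ge\frac12$ it gives

$$\frac1y-\frac h{2x}\ge\frac{3-w^{-2}}{4x}-\frac16\ge\frac7{12},$$

while $my(1-2x)\ge-\frac1{24}$.

The defect is therefore positive, so $1/\bar\lambda$ is a subsolution of (6). It matches $E_0$ at $0$. It matches $O_T$ at $T$, because $yq^2=2/b+O(s^2)$ there. Hence $O_T<E_0$, and the mirror gives $E_T<O_0$.

**Third barrier.** It remains to prove $O_0<O_T$. Put

$$u=C_1p-C_3q,\qquad \bar J=1-pq(nx+my),\qquad \bar\rho=-u/\bar J .$$

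This matches $O_0$ and $O_T$. We must show that it is a strict supersolution of (6).

Take $z=1$. For $x\le\frac12$ we have $pq\le h/a_1\le7/(6y)$ and $nx+my\le2y/3$. With the mirror, this gives $\bar J\ge2/9$ everywhere. Define

$$e_1=x(y^{-2}-y),\quad e_3=y(x^{-2}-x),\quad v=ne_1p-me_3q,\quad \varrho=nC_1+mC_3 .$$

Differentiation gives

$$-\dot u-\gamma u-K\bar J=\varrho,\qquad -Pu+\gamma\bar J-\dot{\bar J}=v+m^2yp-n^2xq .$$

So the defect of $\bar\rho$, multiplied by $\bar J^2$, is

$$\mathcal M=\varrho\bar J-u\,(v+m^2yp-n^2xq) \tag{9}$$

$$\phantom{\mathcal M}=n^2+m^2+mn\big[n(y^{-1}-h)+m(x^{-1}-k)\big]-uv. \tag{10}$$

The mirror changes the sign of $u$, so we may assume $u\ge0$. Then $\chi\le C_1/C_3\le\max(n/m,w)$, and (2) forces $w<2$.

*The range $x\le1/6$.* Here $e_1\le5x/8$, $\chi e_3\ge(5+9x)/16$ and $n/m\le3-6m$. Since $(3-6m)e_1+\frac{15}{16}my$ increases with $m$,

$$\frac nm e_1+\frac{15}{16}my\le e_1+\frac{5y}{16}\le\chi e_3 .$$

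Thus $v+m^2yp\le m^2yp/16$. Also $up\le C_1p^2<2n/x$ and $\varrho\ge m^2n/x$. So (9) gives $\mathcal M\ge(\frac29-\frac18)\varrho>0$.

*The range $x\ge1/6$.* By (2), $y^{-1}-h\ge b_1$ and $x^{-1}-k\ge b_3$, where

$$\begin{aligned}b_1&=1-Nx,& b_3&=\tfrac52-w^{-1}-\tfrac12w^2-Ny&&(w\le1),\\ b_1&=\tfrac52-w-\tfrac12w^{-2}-Nx,& b_3&=1-Ny&&(1\le w<2).\end{aligned}$$

Since $b_1>0$ and $b_3>-3$, formula (10) is positive if $uv\le0$.

Suppose then that $u,v>0$. This implies

$$S:=(1+w)^2(2e_1-\ell w^2e_3)=2w^2(3+3w+w^2)-\ell(1+3w+3w^2)>0 .$$

As $S$ is convex on $[0,\frac13]$ and negative at both ends, $w>\frac13$. In particular $b_3>-1$.

Put $\theta=m/n$, $\eta=\max(1,\theta w)$ and $\tau=(1+n/x)/(1+m/y)$. Then $\tau\ge1/\eta$ and $\theta\tau\ge\frac12$. Using (2),

$$uv=n^2k\,\frac{(1-\theta\tau\chi)(e_1-\theta\chi e_3)}{y+x\tau\chi}\le n^2\eta\,(\kappa+Nx)\,\Phi,$$

where

$$\Phi=\frac{(2-\ell w^2)\,S}{4w(1+w)(1+\ell w^3)} .$$

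**Lemma 2.** *We have $\kappa\Phi\le5/4$ on $[\frac13,1]$ and $x\Phi\le5/8$ on $[1,2]$.*

*Proof.* The first claim is equivalent to non-negativity of

$$160w(1+w)(16+5w^3+4w^4)-(4-3w+w^3)(32-5w^2-4w^3)(32w^4+84w^3+69w^2-19w-5).$$

With $w=1-\xi$ this polynomial equals

$$\begin{aligned}&594-6050\xi+24083\xi^2-33966\xi^3\\&\quad+\xi^4(44703-66527\xi+62896\xi^2-33981\xi^3)+\xi^8(10536-1776\xi+128\xi^2).\end{aligned}$$

The first bracket is decreasing and exceeds $18000$ at $\xi=\frac23$. The second is positive. So on $[0,\frac23]$ the polynomial is at least

$$(22-127\xi+134\xi^2)^2+110-462\xi+2058\xi^2>0 .$$

For the second claim put $w=1+\xi$. Then

$$\begin{aligned}&40(1+w)^2(16+9w^3)-(32-9w^2)(32w^4+96w^3+69w^2-27w-9)\\&\quad=297-903\xi+7948\xi^2+16313\xi^3+10757\xi^4+2952\xi^5+288\xi^6>0 .\end{aligned}$$

∎

By (10), it now suffices to show

$$\eta(\kappa+Nx)\Phi\le1+\theta^2+\theta n(b_1+\theta b_3). \tag{11}$$

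There are three cases.

*(a) $\theta\le1$ and $\theta w\le1$.* Here $\eta=1$ and $N=n$. The right side of (11) increases with $\theta$, so it is at least $\frac54+\frac n4(2b_1+b_3)$.

For $w\le1$, Lemma 2 reduces (11) to $5x/\kappa\le2b_1+b_3$. Now

$$2b_1+b_3\ge\tfrac{31}6-x^{-1}-\tfrac12w^2-\tfrac13x .$$

This lower bound is concave in $x$. It exceeds $1$ at $x=\frac14$, exceeds $\frac{10}7$ at $x=\frac27$, and equals $\frac52$ at $x=\frac12$. It is therefore at least $5x\ge5x/\kappa$ on $[\frac27,\frac12]$. On $[\frac14,\frac27]$ it exceeds $1$, while $5x/\kappa<1$.

For $w\ge1$, the left side of (11) is at most $\frac54+\frac58n-\frac5{8w}(w-1)$. Since $2b_1+b_3\ge\frac52-3(w-1)$, the right side is at least $\frac54+\frac58n-\frac14(w-1)$. This suffices because $w<2$.

*(b) $\theta>1$ and $w\le1$.* The left side of (11) is at most $\frac54\cdot\frac76\,\theta$. The right side is at least $\frac53\theta$, which is larger.

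*(c) $\theta w>1$ and $w\ge1$.* Now $\chi\le w$, so $w\le16/9$. The left side of (11) is at most $\frac58\theta(1+w+Nw)\le\theta(\frac{125}{72}+\frac{10}9N)$. The right side is at least $\theta(2+\frac5{12}N)$, which is larger for $N\le\frac13$.

This proves (8), and hence part 1 of the theorem.

### Continuation in the angular momentum.

In Levi-Civita variables the reduced return map is symplectic and analytic in the initial point, in $L$ and in the masses. At $L=0$ it has no multiplier $1$, so its fixed point continues analytically in $L$. For small $L$ the invariant form $\omega(v,\Pi v)$ stays positive definite, so the continued orbits are linearly stable. By continuity, the ratio $|\mathbf r_2-\mathbf r_1|/|\mathbf r_3-\mathbf r_2|$ becomes both very small and very large in each period. The closest pair therefore alternates.

We close the orbits by the standard rational-angle argument, also used in refs. [6,7]. The angle through which the system turns in one period is continuous in $L$ and vanishes at $L=0$. Either it vanishes for all small $L>0$, or it takes infinitely many values in $2\pi\mathbb Q$. In both cases infinitely many values of $L>0$ give orbits that are periodic in an inertial frame. They are pairwise non-similar because their invariants $L^2|H|$ differ. This proves part 2.

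### Exclusion of collisions and stability in space.

Let $j(L)$ be the value of $(\mathbf r_2-\mathbf r_1)\times(\dot{\mathbf r}_2-\dot{\mathbf r}_1)$ at the closest approach of bodies 1 and 2. It is analytic in $L$, and it vanishes exactly when the approach is a collision. By the mirror, it suffices to prove $j'(0)\ne0$ outside a closed null set of masses.

The $L$-derivative of the family at $L=0$ solves (5) with $\delta L=1$. By uniqueness and reversibility, its $\psi$ is odd about both collisions.

Consider the solution of (5) with $\phi_x,\phi_y$ odd about $t=0$, with $x^2\dot\phi_x\to0$ there, and with $g(0)=1$. Let $D(m,n)$ be the constant term in the Laurent series of its $\psi$ at $T$. If $j'(0)=0$, the derivative of the family is a non-zero multiple of this solution, up to a rotation. Hence $D=0$.

Fix $T$. Since $E_0\ne E_T$ in the longitudinal plane, the Schubart orbit depends analytically on the masses throughout (1). So does $D$.

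Both also extend analytically to a neighbourhood of $(m,n)=(0,0)$. There the motion consists of two radial Kepler orbits of period $2T$. Their periods depend non-degenerately on their sizes, so the implicit function theorem applies. By uniqueness, the resulting branch is the Schubart orbit for small positive masses.

For $m=0$, system (5) gives $\phi_y=bq$, which is odd about $T$, and

$$\frac d{dt}(x^2\dot\phi_x)=nxy\psi\,(y^{-3}-z^{-3}).$$

Thus $D(0,n)=-\phi_x(T)$. Evaluating on the Kepler orbits,

$$\lim_{n\to0}\frac{D(0,n)}n=-\int_0^T\frac1{x(t)^2}\int_0^t xyq\,(y^{-3}-z^{-3})\,dt'\,dt<0 .$$

The integral converges, because the inner integral is $O(t^{8/3})$ at $0$ and $O((T-t)^{-2/3})$ at $T$. So $D$ is not identically zero on the connected region (1). Its zero set is closed and has measure zero.

Finally, out-of-plane variations of a collision-free member obey a linear Hamiltonian system of dimension four. The two Cartesian components of the orbit are solutions, and their symplectic product is $\pm L\ne0$. On their span the period map is a rotation.

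By Kustaanheimo–Stiefel regularization [15], the full out-of-plane period map is continuous at $L=0$. There it coincides with the unreduced transverse period map, whose trace is $2$ plus the trace of the transverse block of $\Pi$. For small $L$, the trace on the symplectic complement of the span above therefore lies in $(-2,2)$. All out-of-plane variations are bounded, which proves part 3. ∎
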